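# Strichartz estimates for structured Lipschitz coefficients by transference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Strichartz estimates of Frey and Schippa for half-wave and Schrödinger equations with structured Lipschitz coefficients, including the endpoints. One pointwise inequality, proved by the fundamental theorem of calculus, reduces them to the constant-coefficient estimates. No dispersive estimate for the variable-coefficient operator is needed. The same inequality gives their global estimates without the smallness assumption on the variation of the coefficients.

## 1. Introduction

Let $d\ge1$, and let $a_j,b_j:\mathbb R\to[\lambda,\Lambda]\subset(0,\infty)$ be Lipschitz for $1\le j\le d$. Let $A$ be the largest of their Lipschitz constants. We consider

$$
L=\begin{pmatrix}-\sum_j b_j(x_j)\,\partial_j\, a_j(x_j)\,\partial_j&0\\ 0&-\sum_j a_j(x_j)\,\partial_j\, b_j(x_j)\,\partial_j\end{pmatrix}.
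$$

This operator is nonnegative and self-adjoint on $L^2(dx/\prod b_j)\oplus L^2(dx/\prod a_j)$. In [FS], $b_j$ is called $a_{j+d}$.

Let $\ell=1$ (half-wave) or $\ell=2$ (Schrödinger). Throughout, we assume

$$
2\le p,q\le\infty,\qquad (p,q)\ne(2,\infty),\qquad \frac2p=(d+\ell-2)\Big(\frac12-\frac1q\Big),
$$

and put

$$
s=d\Big(\frac12-\frac1q\Big)-\frac\ell p,\qquad r=\frac{\ell-1}{p}.
$$

Thus $s=\frac1p+\frac12-\frac1q$ if $\ell=1$, and $s=0$ if $\ell=2$. In both cases $0\le s<1$. We write $D=-i\nabla$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

**Theorem 1.** *Suppose $\mu:=TA^\ell\ge1$. If $q<\infty$, then*

$$
\big\||D|^{-s}e^{itL^{\ell/2}}f\big\|_{L^p([0,T];L^q)}\le C\mu^{1/p}\,\|\langle D/A\rangle^{r}f\|_2,
$$

*where $C=C(d,p,q,\lambda,\Lambda)$. The same bound holds for $\|e^{itL^{\ell/2}}f\|_{L^p([0,T];\dot B^{-s}_{q,2})}$, also when $q=\infty$.*

For $\ell=1$ the right side is $C\mu^{1/p}\|f\|_2$. For $\ell=2$ it is at most $C\max(1,A^{-1/p})\,\mu^{1/p}\|f\|_{H^{1/p}}$. So this is the main theorem of Frey and Schippa [FS, Theorem 1.1 and Remark 1.2], in scale-invariant form. They do not specify how their implicit constant depends on $A$. The appendix shows that, with the unscaled $H^{1/p}$ norm, some dependence on small $A$ is unavoidable.

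**Theorem 2.** *Suppose in addition that all $a_j',b_j'$ belong to $L^1(\mathbb R)$. If $q<\infty$ or $\ell=2$, then*

$$
\big\||D|^{-s}e^{itL^{\ell/2}}f\big\|_{L^p(\mathbb R;L^q)}\le C\|f\|_2 .
$$

*If $\ell=1$, the same bound holds for $\|e^{itL^{1/2}}f\|_{L^p(\mathbb R;\dot B^{-s}_{q,2})}$, also when $q=\infty$. The constant depends only on $d,p,q,\lambda,\Lambda$ and the norms $\|a_j'\|_1,\|b_j'\|_1$.*

This is [FS, Theorem 1.3] without its hypotheses $b_j=1$ and $\operatorname{Var}(\log a_j)<2\pi$. The statement there formally allows $L^\infty_x$ for the half-wave equation when $d=1,2$. Those two cases fail already for constant coefficients, because $\dot H^{1/2}(\mathbb R)\not\subset L^\infty$ and by [FW], respectively. This is why we use a Besov norm for them.

### Previous work

For general Lipschitz coefficients, wave Strichartz estimates lose derivatives [ST]. The structured class above was introduced by Frey and Portal [FP].

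Frey and Schippa prove an $L^1\to L^\infty$ dispersive estimate for $L$ and then apply the Keel–Tao theorem. Their proof uses:

1. an $L^\infty_xL^1_t$ bound for one-dimensional Dirac groups;
2. the Phillips calculus and $L^1\to L^\infty$ bounds for powers of the resolvent;
3. a square function estimate adapted to $L$, obtained from a spectral multiplier theorem;
4. the equivalence of the classical and the $L$-adapted Sobolev spaces over $L^q$.

For global estimates, item 1 is a theorem of Beli, Ignat and Zuazua [BIZ], in which the threshold $2\pi$ is sharp.

The most recent treatment I know is by Frey and Mesfun [FM]. They allow multiplicative time dependence, follow the same dispersive route, and also assume small variation. For $d=1$ and $\ell=2$, Burq and Planchon [BP] proved global estimates for arbitrary elliptic BV coefficients, with a Besov norm at $q=\infty$. They use local smoothing and paradifferential calculus.

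### What is new

Our proof uses none of items 1–4 and no result on variable-coefficient equations. We realize $L$ as part of $Q_1^2+\dots+Q_d^2$, where the $Q_j$ are commuting self-adjoint operators. If $u$ solves the equation for $L$, then for each fixed $z$ the function

$$(t,\tau)\mapsto \big(e^{i\tau\cdot Q}u(t)\big)(z)$$

formally solves the constant-coefficient equation. Lemma 3 bounds $u$ pointwise by an average of these functions. Sections 2 and 3 contain the whole proof of Theorem 1.

Section 4 proves Theorem 2. To my knowledge, the removal of smallness is new for $d\ge2$. The method does not give the dispersive estimates of [FS] or their inhomogeneous double-endpoint estimates.

Several ingredients have known sources. The Dirac operators and their diagonalization appear in [FP, FS]. Cutting off an orbit of a group is the transference method of Calderón [C] and Coifman–Weiss [CW]. Frequency-dependent time intervals are used as in [BGT, FS]. The comparison of two dyadic decompositions is in the spirit of [BP, Appendix A], and Lemma 4 is the classical sidewise energy argument, also used in [BP].

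### Standard facts used

Besides the spectral theorem, we use the constant-coefficient Strichartz estimate [KT]:

$$
\|e^{it|D|^\ell}g\|_{L^p(\mathbb R;L^q)}\lesssim N^s\|g\|_2\qquad\text{if }\operatorname{supp}\hat g\subset\{|\xi|\le N\}. \tag{1}
$$

For $\ell=1$ this is usually stated on dyadic annuli. These can be summed because $s>0$, except in the trivial case $q=2$. For $\ell=d=1$ it is Bernstein's inequality.

Let $P_M$, $M\in2^{\mathbb Z}$, be the usual Littlewood–Paley multipliers. They are uniformly bounded on $L^q$ and satisfy Bernstein's inequalities

$$
\|P_M\nabla g\|_q\simeq M\|P_Mg\|_q,\qquad \|P_Mg\|_q\lesssim M^{d(1/2-1/q)}\|P_Mg\|_2 .
$$

For $2\le q<\infty$, the classical Littlewood–Paley inequality gives

$$
\||D|^{-s}g\|_q\lesssim\|g\|_{\dot B^{-s}_{q,2}}:=\Big(\sum_M M^{-2s}\|P_Mg\|_q^2\Big)^{1/2}. \tag{2}
$$

## 2. A pointwise inequality

Put

$$
B_j=\begin{pmatrix}0&b_j\\a_j&0\end{pmatrix},\qquad Q_j=-iB_j(x_j)\partial_j .
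$$

Equip $L^2(\mathbb R;\mathbb C^2)$ with the weight $\operatorname{diag}(1/b_j,1/a_j)$. The product of this weight with $B_j$ is the constant matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Hence $Q_j$ is self-adjoint with domain $H^1$.

Let $\mathcal H$ be the tensor product of these $d$ Hilbert spaces. It is $L^2(\mathbb R^d;(\mathbb C^2)^{\otimes d})$ with an equivalent norm. Let $B_j$ and $Q_j$ act on the $j$-th factor. Then the $Q_j$ commute, and $Q=(Q_1,\dots,Q_d)$ has a joint spectral measure on $\mathbb R^d$.

On the $j$-th factor, $Q_j^2=\operatorname{diag}(-b_j\partial_ja_j\partial_j,\,-a_j\partial_jb_j\partial_j)$. So $|Q|^2=\sum Q_j^2$ is diagonal, and its entries at $e_1^{\otimes d}$ and $e_2^{\otimes d}$ are the two entries of $L$. It therefore suffices to prove both theorems for

$$U(t)=e^{it|Q|^\ell}.$$

Let $\mathcal H_N$ be the range of $1_{[0,N]}(|Q|)$. For $g\in\mathcal H$ define

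$$
\tilde g(\tau,z)=(e^{i\tau\cdot Q}g)(z),\qquad \tau,z\in\mathbb R^d .
$$

If $g\in\mathcal H_N$, then $\tilde g$ is a $C^1$ function and

$$
\partial_{\tau_j}\tilde g=B_j(z_j)\,\partial_{z_j}\tilde g,\qquad \tilde g(0,\cdot)=g. \tag{3}
$$

To check the regularity, note that $\partial^\alpha g=\prod_j(iB_j^{-1})^{\alpha_j}Q^\alpha g\in L^2$ for $\alpha\in\{0,1\}^d$. Thus $\prod_j\langle\xi_j\rangle\,\hat g\in L^2$, so $\hat g\in L^1$, and $\mathcal H_N$ embeds continuously into the bounded continuous functions. Since $\tau\mapsto e^{i\tau\cdot Q}g$ is smooth in $\mathcal H_N$, the functions $\tilde g$, $\partial_{\tau_j}\tilde g$ and $\partial_{z_j}\tilde g=B_j^{-1}\partial_{\tau_j}\tilde g$ are continuous.

Set $\rho_j=(b_j/a_j)^{1/2}$. For $\epsilon\in\{\pm1\}^d$ define the signed travel times

$$
\gamma_\epsilon(x,z)=\Big(\epsilon_j\int_{z_j}^{x_j}\frac{dy}{\sqrt{a_j(y)b_j(y)}}\Big)_{j=1}^d .
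$$

For fixed $z$, the map $x\mapsto\gamma_\epsilon(x,z)$ acts on each coordinate separately and is bi-Lipschitz, with constants depending only on $\lambda,\Lambda$.

**Lemma 3.** *Let $g\in\mathcal H_N$ and $x\in\mathbb R^d$. Let $J_j\subset I_j$ be intervals with $|J_j|=1$ and $x_j\in I_j$. Put $m(z)=\prod_j\big(1_{J_j}+|\rho_j'|1_{I_j}\big)(z_j)$. Then*

$$
|g(x)|\le C(d,\lambda,\Lambda)\sum_{\epsilon}\int_{\mathbb R^d}\big|\tilde g(\gamma_\epsilon(x,z),z)\big|\,m(z)\,dz .
$$

*Proof.* First let $d=1$. Let $v=(v_1,v_2)$ be any $C^1$ solution of $\partial_\tau v_1=b\,\partial_zv_2$, $\partial_\tau v_2=a\,\partial_zv_1$. Put

$$
R_\pm(z)=v_1\pm\rho(z)v_2,\qquad\text{with }v\text{ evaluated at }(\gamma_\pm(x,z),z).
$$

These functions are locally Lipschitz. Since $b/\sqrt{ab}=\rho$ and $\rho a/\sqrt{ab}=1$, almost everywhere

$$
R_\pm'=\mp\frac{b\,\partial_zv_2\pm\rho a\,\partial_zv_1}{\sqrt{ab}}+\partial_zv_1\pm\rho\,\partial_zv_2\pm\rho'v_2=\pm\rho'v_2 .
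$$

By the fundamental theorem of calculus, $|R_\pm(x)|\le\int_J|R_\pm|+\int_I|R_\pm'|$. As $\gamma_\pm(x,x)=0$, we obtain

$$
|v(0,x)|\lesssim|R_+(x)|+|R_-(x)|\lesssim\sum_\pm\int|v(\gamma_\pm(x,z),z)|\,m(z)\,dz .
$$

For general $d$, (3) lets us apply this inequality to $\tilde g$ in each pair $(\tau_j,z_j)$ in turn, with the other variables and tensor indices fixed. ∎

## 3. Proof of Theorem 1

Let $A'\in[A,2A)$ be a power of two, and change variables to $(A'^{\ell}t,A'x)$. By this scaling and (2), it suffices to prove

$$
\|U(t)f\|_{L^p([0,T];\dot B^{-s}_{q,2})}\lesssim T^{1/p}\|f\|_{H^r}\qquad\text{when }A\le1\le T. \tag{4}
$$

Write $X=L^p([0,T];L^q)$.

### Step 1: bounded spectrum

We claim that

$$
\|U(t)g\|_X\lesssim T^{1/p}N^{s+r}\|g\|_2\qquad(g\in\mathcal H_N,\ N\ge1). \tag{5}
$$

Fix a Schwartz function $\chi$ such that $\hat\chi$ is supported in the unit ball and $|\chi|\ge1$ on $[-1/\lambda,1/\lambda]^d$. Put $u(t)=U(t)g$ and

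$$
V(t,\tau,z)=\chi(\tau)\,\big(e^{i\tau\cdot Q}u(t)\big)(z).
$$

Apply Lemma 3 with $I_j=J_j=[x_j,x_j+1]$. Then $m$ is bounded and supported in a unit cube, on which $|\chi(\gamma_\epsilon(x,z))|\ge1$. By Cauchy–Schwarz,

$$
|u(t,x)|^2\lesssim\sum_\epsilon\int_{\mathbb R^d}|V(t,\gamma_\epsilon(x,z),z)|^2\,dz .
$$

Take the $L^{p/2}_tL^{q/2}_x$ norm, use Minkowski's inequality, and substitute $\tau=\gamma_\epsilon(x,z)$. For every time interval $I$ this gives

$$
\|u\|_{L^p(I;L^q)}^2\lesssim\int_{\mathbb R^d}\|V(\cdot,\cdot,z)\|_{L^p(I;L^q)}^2\,dz . \tag{6}
$$

Let $F=(\partial_t-i|D_\tau|^\ell)V$. The Fourier transforms of $V$ and $F$ in $\tau$ are

$$
\hat V(t,\xi,\cdot)=\hat\chi(\xi-Q)u(t),\qquad \hat F(t,\xi,\cdot)=i\big(|Q|^\ell-|\xi|^\ell\big)\hat\chi(\xi-Q)u(t).
$$

Both vanish for $|\xi|>2N$. Let $\nu$ be the spectral measure of $g$, which is also that of $u(t)$ and is supported in $|\eta|\le N$. By Plancherel and the spectral theorem,

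$$
\|F(t)\|^2_{L^2_{\tau,z}}\lesssim\iint\big||\eta|^\ell-|\xi|^\ell\big|^2|\hat\chi(\xi-\eta)|^2\,d\xi\,d\nu(\eta)\lesssim N^{2(\ell-1)}\|g\|_2^2 .
$$

In the same way, $\|V(t)\|_{L^2_{\tau,z}}\lesssim\|g\|_2$.

Now take $I=[t_0,t_0+N^{1-\ell}]$. For each $z$, Duhamel's formula and the free estimate (1) give

$$
\|V(\cdot,\cdot,z)\|_{L^p(I;L^q)}\lesssim N^s\Big(\|V(t_0,\cdot,z)\|_2+\int_I\|F(t,\cdot,z)\|_2\,dt\Big).
$$

Taking the $L^2_z$ norm and using (6), we get $\|u\|_{L^p(I;L^q)}\lesssim N^s\|g\|_2$. At most $2TN^{\ell-1}$ such intervals cover $[0,T]$, which proves (5).

### Step 2: summation

Write $f=\sum_{N\ge1}f_N$ over dyadic $N$, where $f_1=1_{[0,1]}(|Q|)f$ and $f_N=1_{(N/2,N]}(|Q|)f$ for $N\ge2$. Put

$$u=U(t)f,\qquad u_N=U(t)f_N,\qquad c_N=T^{1/p}N^r\|f_N\|_2 .$$

The bound $\|\langle Q\rangle^\theta f\|_2\lesssim\|f\|_{H^\theta}$ is clear for $\theta=0,1$, so it holds for $\theta=r$ by Hilbert space interpolation. Hence $\sum c_N^2\lesssim T^{2/p}\|f\|_{H^r}^2$.

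If $M\ge N$, we use $|\partial_ju_N|\lesssim|Q_ju_N|$ and apply (5) to $Q_jf_N$:

$$
\|P_Mu_N\|_X\lesssim M^{-1}\sum_j\|Q_ju_N\|_X\lesssim\frac NM\,N^sc_N . \tag{7}
$$

If $1\le M<N$, put $h_j=Q_j|Q|^{-2}u_N$. Then $\|h_j\|_X\lesssim N^{s-1}c_N$ by (5), and

$$
u_N=\sum_jQ_jh_j=-i\sum_j\big(\partial_j(B_jh_j)-B_j'h_j\big). \tag{8}
$$

Since $|B_j'|\lesssim1\le M$, it follows that $\|P_Mu_N\|_X\lesssim (M/N)N^sc_N$.

Together these bounds give

$$
M^{-s}\|P_Mu\|_X\lesssim\sum_{N\ge1}\min\Big(\frac MN,\frac NM\Big)^{1-s}c_N\qquad(M\ge1).
$$

As $s<1$, Young's inequality for sequences yields

$$\sum_{M\ge1}M^{-2s}\|P_Mu\|_X^2\lesssim T^{2/p}\|f\|_{H^r}^2 .$$

Since $p\ge2$, Minkowski's inequality shows that this controls the frequencies $M\ge1$ in (4). For the remaining frequencies, Bernstein's inequality gives, at each time,

$$
\sum_{M<1}M^{-2s}\|P_Mu(t)\|_q^2\lesssim\sum_{M<1}M^{2\ell/p}\|P_Mu(t)\|_2^2\lesssim\|f\|_2^2 .
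$$

This proves (4) and Theorem 1. ∎

## 4. Proof of Theorem 2

In this section constants may depend on $\|a_j'\|_1$ and $\|b_j'\|_1$. We use Lemma 3 with $J_j=[0,1]$ and $I_j=\mathbb R$. The weight

$$m(z)=\prod_j\big(1_{[0,1]}+|\rho_j'|\big)(z_j)$$

is then integrable and independent of $x$.

**Lemma 4.** *The map $Sg=m(z)^{1/2}\,\tilde g(\tau,z)$ is bounded from $\mathcal H$ to $L^2(\mathbb R^{2d})$.*

*Proof.* The map $S$ is the tensor product of its one-dimensional versions, so we may assume $d=1$. By density and Fatou's lemma, we may assume $g\in\mathcal H_N$. For $v=\tilde g$, (3) gives

$$
\partial_z\big(|v_1|^2+\rho^2|v_2|^2\big)=\frac2a\,\partial_\tau\operatorname{Re}(v_1\bar v_2)+2\rho\rho'|v_2|^2 .
$$

Hence $E(z)=\int_{-R}^R(|v_1|^2+\rho^2|v_2|^2)\,d\tau$ satisfies

$$
|E'(z)|\le2\,|\rho'/\rho|\,E(z)+\lambda^{-1}\big(|v(R,z)|^2+|v(-R,z)|^2\big).
$$

By unitarity of $e^{i\tau Q}$, the last term has integral $\lesssim\|g\|_2^2$. For the same reason $E$ is integrable, so $\inf E=0$. Gronwall's inequality now gives

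$$\sup_z E(z)\lesssim e^{2\|\rho'/\rho\|_1}\|g\|_2^2,$$

uniformly in $R$. Let $R\to\infty$ and integrate against $m$. ∎

**Proposition 5.** *Let $\|\cdot\|_Z$ be an iterated Lebesgue norm in $t,x_1,\dots,x_d$, taken in any order. Let $\sigma$ be a bounded Borel function with compact support, and put $\sigma_t(\xi)=e^{it|\xi|^\ell}\sigma(\xi)$. If $\|\sigma_t(D)g\|_Z\le K\|g\|_2$ for all $g\in L^2$, then*

$$\|\sigma_t(Q)g\|_Z\lesssim K\|g\|_2\qquad(g\in\mathcal H),$$

*with a constant independent of $\sigma$.*

*Proof.* By definition, $Se^{iy\cdot Q}=e^{iy\cdot D_\tau}S$ for $y\in\mathbb R^d$. A bounded operator that intertwines two unitary groups intertwines their spectral measures, by uniqueness of Fourier transforms of measures. So $S\sigma_t(Q)=\sigma_t(D_\tau)S$. By Fubini, for $m\,dz$-almost every $z$,

$$
\big(e^{i\tau\cdot Q}\sigma_t(Q)g\big)(z)=\big(\sigma_t(D)[\tilde g(\cdot,z)]\big)(\tau)\quad\text{for almost every }(t,\tau).
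$$

Apply Lemma 3 to $\sigma_t(Q)g$, use Minkowski's inequality, and substitute $\tau=\gamma_\epsilon(x,z)$ coordinate by coordinate. This gives

$$
\|\sigma_t(Q)g\|_Z\lesssim\int\big\|\sigma_t(D)[\tilde g(\cdot,z)]\big\|_Z\,m(z)\,dz\lesssim K\int\|\tilde g(\cdot,z)\|_2\,m(z)\,dz .
$$

The last integral is at most $\|m\|_1^{1/2}\|Sg\|_2\lesssim\|g\|_2$. ∎

Now let $X=L^p(\mathbb R;L^q)$. Proposition 5 and (1) give

$$
\|U(t)g\|_X\lesssim N^s\|g\|_2\qquad(g\in\mathcal H_N,\ N>0). \tag{9}
$$

If $\ell=2$, then $s=0$, and Theorem 2 follows by density and Fatou's lemma.

Let $\ell=1$. We repeat Step 2 with all $M,N\in2^{\mathbb Z}$, taking $f_N=1_{(N/2,N]}(|Q|)f$ and $c_N=\|f_N\|_2$. Here $f=\sum f_N$, because $Qg=0$ forces $\nabla g=0$ and hence $g=0$. With (9) in place of (5), estimate (7) and the bound for $\partial_j(B_jh_j)$ in (8) are unchanged. It remains to estimate $P_M(B_j'h_j)$ for $M<N$.

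Let $x'$ denote the variables other than $x_j$, and let $Z=L^\infty_{x_j}L^p_tL^2_{x'}$. We have $h_j=\sigma_t(Q)f_N$ with

$$\sigma(\xi)=\xi_j|\xi|^{-2}1_{\{N/2<|\xi|\le N\}} .$$

For constant coefficients and every $2\le p\le\infty$,

$$
\|\sigma_t(D)g\|_Z\lesssim N^{-1/2-1/p}\|g\|_2 . \tag{10}
$$

For $p=\infty$ this follows from Plancherel in $x'$ and Cauchy–Schwarz in $\xi_j$. For $p=2$, replace the variable $\xi_j$ by $|\xi|$ on each half-space $\pm\xi_j>0$. Plancherel in $(t,x')$ then bounds the squared norm by a constant times

$$\int|\sigma\hat g|^2\,\frac{|\xi|}{|\xi_j|}\,d\xi\lesssim N^{-2}\|g\|_2^2 .$$

Hölder's inequality gives the intermediate values of $p$.

By Bernstein's inequality, first in $x$ and then in $x_j$ alone,

$$\|P_MG\|_q\lesssim M^{s+1/p}\|P_MG\|_2\lesssim M^{s+1/p+1/2}\|G\|_{L^1_{x_j}L^2_{x'}} .$$

Minkowski's inequality, (10) and Proposition 5 therefore give

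$$
M^{-s}\|P_M(B_j'h_j)\|_X\lesssim M^{1/2+1/p}\,\|B_j'\|_1\,\|h_j\|_Z\lesssim(M/N)^{1/2+1/p}\,c_N .
$$

Young's inequality now yields $\sum_MM^{-2s}\|P_Mu\|_X^2\lesssim\|f\|_2^2$. Minkowski's inequality and (2) complete the proof. ∎

## Appendix. The dependence on $A$ in the Schrödinger estimate

This appendix is not used above. It explains why Theorem 1 is stated with $\langle D/A\rangle$. The construction combines the familiar Wigner–von Neumann resonance mechanism, written in Prüfer variables, with Rudin–Shapiro signs.

**Proposition 6.** *Let $d=1$, $\ell=2$, $2<q<\infty$ and $[\lambda,\Lambda]=[\frac12,2]$. There is no constant $C$, independent of the coefficients, such that $\|e^{itL}f\|_{L^p([0,T];L^q)}\le C\mu^{1/p}\|f\|_{H^{1/p}}$ whenever $\mu=TA^2\ge1$.*

*Proof.* Suppose there is. Apply the estimate to $a(\delta x)$, $b(\delta x)$, $f(\delta x)$ and $T/\delta^2$, which leaves $\mu$ unchanged. Letting $\delta\to0$ replaces $H^{1/p}$ by $L^2$. In particular,

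$$
\|e^{itL}f\|_{L^p([0,1];L^q)}\lesssim\|f\|_2\qquad\text{uniformly for }A\simeq1. \tag{11}
$$

Fix a large integer $K$. By [R], there are real $\theta_k$ with $e^{2i\theta_k}=\pm1$ and

$$
\sup_y\Big|\sum_{k=1}^Ke^{2i\theta_k}e^{iky}\Big|\le5\sqrt K . \tag{12}
$$

Below, $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ with $K$ fixed. Put $\omega_k=(n^8+2kn^5)^{1/2}=n^4+kn+O(n^{-2})$. On $|x|\le\sqrt n$, solve the system

$$
\vartheta_k'=\omega_k+\tfrac12\kappa\sin2\vartheta_k,\qquad\vartheta_k(0)=\theta_k,\qquad\kappa=\frac{\operatorname{sgn}x}{\sqrt K}\sum_{j=1}^K\cos2\vartheta_j .
$$

Set $\kappa=0$ elsewhere, and put $a=1/b=\exp\int_0^x\kappa$. The first entry of $L$ is $H=-\partial^2-\kappa\partial$. Define

$$\psi_k=R_k\sin\vartheta_k,\qquad R_k=\exp\Big(-\int_0^x\kappa\cos^2\vartheta_k\Big).$$

Differentiation gives $\psi_k'=\omega_kR_k\cos\vartheta_k$ and $H\psi_k=\omega_k^2\psi_k$ on $|x|<\sqrt n$.

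Let $\beta$ be one of $2\vartheta_k$, $2\vartheta_j+2\vartheta_k$, or (for $j\ne k$) $2\vartheta_j-2\vartheta_k$. Then $\beta'=\Omega+O(1)$ for a constant $\Omega$ with $|\Omega|\ge n$. So $e^{i\beta}=(e^{i\beta})'/(i\Omega)+O(1/n)$, and $\int_0^xe^{i\beta}=o(1)$ uniformly on $|x|\le\sqrt n$. Expanding the trigonometric products gives, uniformly on this interval,

$$
a=1+o(1),\qquad\vartheta_k=\theta_k+(n^4+kn)x+o(1),\qquad R_k=e^{-|x|/(4\sqrt K)+o(1)} .
$$

It also gives $\int_0^1\kappa^2=\frac12+o(1)$. By (12), $|\kappa|\le6$ for large $n$. Hence $A\simeq1$, with absolute constants.

The function $w=2i\sum_ke^{-i\theta_k}e^{it\omega_k^2}\psi_k$ solves $(i\partial_t+H)w=0$ on $|x|<\sqrt n$. Write each sine as a difference of exponentials and apply (12) to the second one. For large $n$,

$$
\Big|\,e^{|x|/(4\sqrt K)}|w(t,x)|-\Big|\sum_{k=1}^Ke^{ik(nx+2n^5t)}\Big|\,\Big|\le6\sqrt K .
$$

As a function of $x$, the inner sum has mean square $K$. Its modulus is at least $K/2$ on a fraction $\gtrsim1/K$ of each period.

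Let $W=\zeta(x/\sqrt n)\,w$, where $\zeta\in C_c^\infty(-1,1)$ equals $1$ on $[-\frac12,\frac12]$. For large $n$ we conclude that

$$
\|W(0)\|_2\lesssim K^{3/4},\qquad\|W(t)\|_{L^q(0,\sqrt K)}\gtrsim K^{1-1/(2q)}\quad\text{for all }t.
$$

Moreover, $\|(i\partial_t+H)W(t)\|_2=O(n^5e^{-\sqrt n/(8\sqrt K)})=o(1)$ uniformly in $t$. Duhamel's formula and (11) give $K^{1-1/(2q)}\lesssim K^{3/4}$. This is false for large $K$, since $q>2$. ∎
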